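# Entanglement entropy of holographic non-Fermi liquids: loop corrections beyond the Widom formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fermi surface appears in the entanglement entropy as a logarithmic violation of the boundary law. For a Fermi liquid the coefficient is given by the Widom formula, which Swingle, Huijse, and Sachdev (arXiv:1308.3234) recovered from the loop correction due to bulk fermions. We extend this calculation to Fermi surfaces without quasiparticles. For wide strips in geometries with a semi-local throat, a Fermi surface with self-energy $\omega^{2\nu}$ contributes the Widom term multiplied by its dynamical exponent $z=\max(1,1/2\nu)$, up to a bounded error per unit length. A marginal Fermi liquid has an additional $\ln\ln L$ term. The semi-holographic description gives the same answer, and there we prove the leading term for any smooth shape.

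## I. Introduction

Holographic duality [1] supplies some of the few controlled examples of metals without quasiparticles. A charged fermion in a geometry with an AdS$_2$ throat can give the dual field theory a sharp Fermi surface, near which [2,3]

$$G^{-1}\propto \omega-v_F(k-k_F)-c\,\omega^{2\nu}.\tag{1}$$

Quasiparticles survive when $\nu>1/2$. When $\nu<1/2$ they are destroyed, and frequency scales as $|k-k_F|^z$ with $z=1/2\nu$. The borderline case is a marginal Fermi liquid. The same physics is captured by a semi-holographic model, in which a band of fermions hybridizes with a local critical bath [4].

Entanglement characterizes such states without reference to quasiparticles. For a two dimensional Fermi gas with a circular Fermi surface, a region $A$ of linear size $L$ obeys the Widom formula [5,6]

$$S(A)\simeq\frac{k_F|\partial A|}{6\pi}\ln L,\tag{2}$$

and Fermi liquid interactions are believed to leave it unchanged [7].

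Much less is known about non-Fermi liquids. Scaling arguments suggest the $L\ln L$ form but do not fix its coefficient [8]. Numerical work on composite fermions found about twice the Widom value in the continuum [9] and agreement with it on the lattice [10]. Chains hybridized with small SYK clusters have also been studied numerically [11]. Most recently, Ref. [12] fitted the second Renyi entropy of the fermions in a Yukawa-SYK chain with an effective central charge near $1.6$. There the bosons are traced out, and the logarithm gives way to a volume law at long distances. We know of no derivation of the coefficient for a Fermi surface with $z>1$.

In holography, hidden Fermi surfaces are associated with a logarithm in the classical area [13], while gauge invariant fermions enter through the loop correction of Ref. [14]. Ref. [15] evaluated this correction for bulk fermions confined to a finite range of the radial coordinate and found Eq. (2) for each Fermi surface. It suggested that fermions spread through the whole infrared geometry could behave differently, but did not compute their entropy.

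In this paper we carry out that computation. At imaginary frequency $i\omega$ the Green's function has a pole at a complex Fermi momentum $K(i\omega)$. Define $\omega_L$ by $|\mathrm{Im}\,K(i\omega_L)|=1/L$. We show that the $L$ dependent part of the entropy of a wide strip is

$$\Delta S=\sum_{\rm Fermi\ surfaces}\frac{k_F|\partial A|}{6\pi}\ln\frac1{\omega_L}+O(|\partial A|),\tag{3}$$

where, up to bounded terms,

$$\ln\frac1{\omega_L}=\begin{cases}\ln L,&\nu>1/2,\\ \ln L+\ln\ln L,&\nu=1/2,\\ \dfrac1{2\nu}\ln L,&\nu<1/2.\end{cases}\tag{4}$$

The first line is the form found in Ref. [15], now with a controlled error. The last line exceeds the Widom formula by the factor $z$.

The mechanism is current conservation. It forces the overlaps of the modes which straddle the entangling surface to depend on their frequencies alone, so each decade of frequency carries the same entropy whatever the self-energy. A region of size $L$ is sensitive to all frequencies above $\omega_L$. The logarithm in the Widom formula is therefore really the logarithm of a time.

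The paper is organized as follows. First, we recall the loop correction and compute the entropy of a single Fermi point. Second, as a warmup we solve the semi-holographic model. Third, we treat a bulk Dirac fermion in semi-local geometries. Finally, we consider the mutual information and Renyi entropies and discuss what remains open.

## II. Quantum corrections and the entropy of a Fermi point

According to Ref. [14], the entropy of a boundary region through order $N_c^0$ is

$$S(A)=\frac{|W(A)|}{4G_N}+S_{\rm bulk}+(\text{local terms on }W).\tag{5}$$

Here $W$ is the minimal surface [16] and $S_{\rm bulk}$ is the entropy of the bulk fields across it. We take this formula as given. At this order a bulk fermion is free, and its ground state is specified by the projector onto negative energy states,

$$P=\frac12-\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,(H-i\omega)^{-1}.\tag{6}$$

Let $\chi$ project onto the region of interest. The Renyi entropy is $\mathrm{tr}\,h_n(\chi P\chi)$ with $h_n(\lambda)=(1-n)^{-1}\ln[\lambda^n+(1-\lambda)^n]$ [17]. Since $P^2=P$, the singular values of the off-diagonal block $X=\chi P(1-\chi)$ are $\sqrt{\lambda(1-\lambda)}$. Hence

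$$S_n[X]=\sum_j g_n\big(s_j(X)\big),\qquad g_n\big(\sqrt{\lambda(1-\lambda)}\big)=h_n(\lambda).\tag{7}$$

We take $n\ge1/2$, which includes the von Neumann entropy. Then $g_n$ is increasing with bounded derivative on $[0,1/2]$, and we continue it as a constant beyond. Mirsky's inequality [18], $\sum_j|s_j(X)-s_j(X')|\le\|X-X'\|_1$, gives

$$\big|S_n[X]-S_n[X']\big|\le C\|X-X'\|_1 .\tag{8}$$

We may thus discard any part of $X$ with bounded trace norm. Most of our estimates follow from $\|\int d\omega\,u_\omega v_\omega^\dagger\|_1\le\int d\omega\,\|u_\omega\|\|v_\omega\|$.

We regulate Eq. (7) by deleting from $X$ all points within a fixed distance $\epsilon$ of the entangling surface and, in the bulk, all points beyond a depth $r_{\rm IR}$. The regulated sum increases to the full entropy as the cutoffs are removed. Throughout, $C$ and $c$ are positive constants independent of $L$ and $r_{\rm IR}$, $b$ is a small positive exponent, and $f\asymp g$ means that $f/g$ is bounded above and below.

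### A. Modes near a wall

Let $A$ be the strip $0<x<L$ and fix the conserved momentum $k_y$. All other labels, including the radial coordinate, are collected in an internal Hilbert space. In both models below, doing the $k_x$ integral in Eq. (6) by residues gives, for $x>x'$,

$$P(x,x')=\sum_a\int_0^{\omega_0}\frac{d\omega}{2\pi}\,\zeta(\omega)\,\phi_\omega\tilde\phi_\omega^\dagger\,e^{i\kappa(\omega)(x-x')}+P_{\rm rem}(x,x').\tag{9}$$

The sum runs over Fermi points, and we suppress the label $a$ in the integrand. We write $\gamma=\mathrm{Im}\,\kappa>0$. With the origin at a wall, we define the modes $u_\omega=\phi_\omega e^{i\kappa x}$ on $x>0$ and $\tilde u_\omega=\tilde\phi_\omega e^{i\bar\kappa x}$ on $x<0$.

In each model we will verify three properties.

**(a) Scaling.** The function $\gamma$ is continuous, and $\gamma(\omega)\le C(\omega/\omega')^b\gamma(\omega')$ for $\omega<\omega'$. Moreover $|\kappa-k_a|\le(\omega/\omega_0)^b k_0/4$, where the $k_a$ are real and separated by at least $k_0$.

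**(b) Current conservation.** We have $\zeta(\omega)=\zeta(0)+O((\omega/\omega_0)^b)$ with $|\zeta(0)|=1$, and

$$\langle u_\omega,u_{\omega'}\rangle=\frac{1+\langle\delta_\omega,\eta\,\delta_{\omega'}\rangle}{\omega+\omega'}.\tag{10}$$

Here $\delta_\omega$ is an auxiliary vector of norm $O((\omega/\omega_0)^b)$, and $\eta$ is Hermitian with $\eta^2=1$. A relation of the same form holds for $\tilde u$.

**(c) Remainder.** There is a length $\ell\ge\epsilon$ such that the regulated block of $P_{\rm rem}$ between half lines a distance $\ell$ apart has bounded trace norm. In the bulk, the parts of $\phi_\omega$ and $\tilde\phi_\omega$ beyond $r_{\rm IR}$ have relative norm $O(e^{-\omega r_{\rm IR}/2})$.

For any length $R$, let $\omega_R$ be the smallest solution of $\gamma(\omega)=1/R$, or $\omega_0$ if there is none. We claim that for $L\ge4\ell$, and $\omega_Lr_{\rm IR}\ge1$ in the bulk,

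$$S_n=S_n^{\rm near}+\frac1{12}\Big(1+\frac1n\Big)\sum_a\ln\frac{\omega_\ell}{\omega_L}+O(1),\tag{11}$$

where $S_n^{\rm near}$ does not depend on $L$.

### B. Derivation

By Eq. (10), $\|u_\omega\|\|\tilde u_\omega\|\le C/\omega$. By (a), for every $R$,

$$\int_0^{\omega_R}\frac{d\omega}{\omega}(\gamma R)^{1/2}+\int_{\omega_R}^{\omega_0}\frac{d\omega}{\omega}\,e^{-c\gamma R}\le C.\tag{12}$$

Restricting a mode to an interval of length $R$ at distance $D$ from its wall multiplies its norm by at most $e^{-\gamma D}\min(1,2\gamma R)^{1/2}$. Together with (c), this gives a simple rule: *a block of $P$ between two intervals at distance $D\ge\ell$ has bounded trace norm if one of them has length $O(D)$.*

First, we separate the walls. Assign each point to its nearest wall, and call it near if it is within $\ell$ of that wall and far otherwise. The rule disposes of all blocks of $X$ involving different walls and of all near-far blocks. What remains is an orthogonal direct sum of one near-near block and one far-far block per wall. The near-near blocks are independent of $L$ by translation invariance, and they define $S_n^{\rm near}$.

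Second, we simplify a far-far block. By (c) only the pole terms matter. The modes are restricted to $\ell<x<L/2$ on one side and to $x<-\ell$ on the other. By Eq. (12), frequencies below $\omega_L$ or above $\omega_\ell$ have bounded total trace norm. For the remaining frequencies, removing the restrictions changes a mode by a relative amount

$$O\big((\gamma\ell)^{1/2}+e^{-\gamma L/2}+e^{-\omega r_{\rm IR}/2}\big),$$

which is again integrable against $d\omega/\omega$. Replacing $\zeta(\omega)$ by $\zeta(0)$ also has bounded cost. The block becomes

$$\sum_a\zeta(0)\int_{\omega_L}^{\omega_\ell}\frac{d\omega}{2\pi}\,u_\omega\tilde u_\omega^\dagger .\tag{13}$$

The same result is obtained if the outer side is also cut off at distance $L/2$.

Third, we separate the Fermi points. In momentum space $|u_\omega|^2$ is a Lorentzian of width $\gamma$, so only a fraction $O(\gamma/k_0)$ of its weight lies outside the window $|k_x-k_a|<k_0/2$. The same is true of $\tilde u_\omega$. By (a), projecting onto these disjoint windows has bounded cost, and it turns Eq. (13) into an orthogonal direct sum. We may therefore treat each $a$ on its own and then undo the projection.

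Fourth, we eliminate the self-energy. The functions $e_\omega(\tau)=e^{-\omega\tau}$ on $\tau>0$ have inner products $1/(\omega+\omega')$. Split $\delta=\delta^+\oplus\delta^-$ according to the sign of $\eta$. Then Eq. (10) says that the two families

$$u_\omega\oplus(e_\omega\otimes\delta^-_\omega)\qquad\text{and}\qquad e_\omega\oplus(e_\omega\otimes\delta^+_\omega)\tag{14}$$

have identical inner products. Their spans are thus related by an isometry, a device familiar from interpolation theory [19]. The added components have relative norm $O((\omega/\omega_0)^b)$, so they can be inserted or removed at bounded cost. Doing the same for $\tilde u$, we may replace each term of Eq. (13) by

$$\int_{\omega_L}^{\omega_\ell}\frac{d\omega}{2\pi}\,e_\omega e_\omega^\dagger .\tag{15}$$

This is a truncated Carleman operator, and it depends on the model only through its limits.

Finally, we diagonalize it in the standard logarithmic variables [20]. With $\tau=e^t$ and $\omega=e^{-s}$, Eq. (15) becomes $\int ds\,f_sf_s^\dagger$ on $L^2(dt)$, where

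$$f_s(t)=(2\pi)^{-1/2}\exp\big[(t-s)/2-e^{t-s}\big]$$

and $s$ covers an interval of length $\Lambda=\ln(\omega_\ell/\omega_L)$. We may assume $\Lambda\ge1$. Replace $f_s$ by its periodization on this interval. The change is exponentially small in the distance from $s$ to the endpoints, so the total cost is bounded. The result is a convolution on a circle, with eigenvalues

$$\frac{|\Gamma(\frac12-i\xi)|^2}{2\pi}=\frac1{2\cosh\pi\xi},\qquad \xi\in\frac{2\pi}{\Lambda}\mathbb Z .$$

These correspond to $\lambda=1/(1+e^{2\pi\xi})$. Since $g_n$ is monotonic, the sum over $\xi$ differs by $O(1)$ from

$$\Lambda\int\frac{d\xi}{2\pi}\,h_n\Big(\frac1{1+e^{2\pi\xi}}\Big)=\frac{\Lambda}{24}\Big(1+\frac1n\Big).\tag{16}$$

This is the entropy per wall and per Fermi point. Adding the two walls proves Eq. (11).

## III. Warmup: semi-holographic case

Consider a parabolic band hybridized at every point with a bath of fermions labeled by their energy $E$:

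$$H(\mathbf k)=\begin{pmatrix}k^2/2m_*-\mu&v^\dagger\\ v&E\end{pmatrix}.\tag{17}$$

We take $v(E)$ bounded with compact support, and $|v(E)|^2\asymp|E|^{2\nu}$ near $E=0$ for some $\nu>0$. The bath is Gaussian, as is appropriate at large $N_c$ [4]. The subsystem contains both the band and the bath at the points of $A$.

At complex frequency $\Omega$ the self-energy is $\Sigma(\Omega)=\int dE\,|v|^2/(\Omega-E)$. Up to a $\mathbf k$ independent term, which does not contribute at separated points,

$$(H-\Omega)^{-1}=\frac{2m_*\,\phi(\Omega)\phi(\bar\Omega)^\dagger}{k^2-K^2},\qquad \phi(\Omega)=\Big(1,\frac{v}{\Omega-E}\Big),\tag{18}$$

with $K^2=2m_*(\Omega+\mu-\Sigma)$. We assume $k_F^2=2m_*(\mu-\Sigma(0))>0$. At $\Omega=\pm i\omega$ we have $K^2=k_F^2+O(\omega^b)$ and $|\mathrm{Im}\,K^2|=2m_*\omega\,[1+\int dE\,|v|^2/(\omega^2+E^2)]$. Hence at low frequency

$$|\mathrm{Im}\,K|\asymp\begin{cases}\omega,&\nu>1/2,\\ \omega\ln(1/\omega),&\nu=1/2,\\ \omega^{2\nu},&\nu<1/2.\end{cases}\tag{19}$$

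Solving $|\mathrm{Im}\,K|=1/L$ gives Eq. (4).

### A. Strips

At fixed $k_y$ the pole is at $\kappa=(K^2-k_y^2)^{1/2}$, with $\mathrm{Im}\,\kappa>0$. For $|k_y|<k_F$, the frequencies $\Omega=i\sigma\omega$ with $\sigma=\pm1$ give the two Fermi points $k_a=\sigma(k_F^2-k_y^2)^{1/2}$. Property (a) follows from Eq. (19) and $2\gamma\,\mathrm{Re}\,\kappa=\mathrm{Im}\,K^2$.

Partial fractions give

$$\langle\phi(\Omega),\phi(\Omega')\rangle=\frac{\kappa'^2-\bar\kappa^2}{2m_*(\Omega'-\bar\Omega)} .\tag{20}$$

The integral over $x>0$ supplies a factor $i/(\kappa'-\bar\kappa)$, which cancels the singular dependence on the self-energy. Now rescale $\phi(\Omega)$ by $(4m_*|k_a|)^{1/2}/(\kappa+k_a)$, and $\tilde\phi=\phi(\bar\Omega)$ by the conjugate factor. We obtain (b) with

$$\delta=\frac{\kappa-k_a}{\kappa+k_a},\qquad\eta=-1,\qquad\zeta=\frac{-i\sigma}{1-\delta^2}.$$

Some care is needed where the two Fermi points merge. Let $\Delta=\min(1,||k_y|-k_F|)$. The constants above are bounded by powers of $1/\Delta$, so (a) and (b) hold uniformly if we lower $\omega_0$ to $\omega_0\Delta^p$ with $p$ large enough. We move the omitted frequencies into the remainder. Between half lines a distance $D$ apart, the pole term at frequency $\omega$ has trace norm at most

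$$C\,\frac{|\mathrm{Im}\,K^2|}{\omega\,|\kappa|\,\gamma}\,e^{-\gamma D}\le\frac{2C}{\omega}\,e^{-\gamma D}.\tag{21}$$

The omitted frequencies therefore cost $O(1+\ln(1/\Delta))$.

For $|k_y|>k_F$ the whole pole term belongs to the remainder. Below $\omega_0\Delta^p$ both $|\kappa|$ and $\gamma$ exceed $c\Delta^{1/2}$, so the left side of Eq. (21) is integrable and the same bound holds. Large $\omega$ and large $k_y$ are exponentially suppressed, since there $\gamma\ge c(|k_y|+\sqrt\omega)$. Thus (c) holds for any fixed $\ell\ge\epsilon$.

Lastly, $\gamma\asymp|\mathrm{Im}\,K|/\Delta^{1/2}$ at low frequency when $|k_y|<k_F$. Defining $\omega_L$ through $K$ instead of $\kappa$ therefore shifts its logarithm by $O(1+\ln(1/\Delta))$.

All these errors are integrable in $k_y$. For a strip of length $L_y$ we have $|\partial A|=2L_y$, and there are $k_FL_y/\pi$ values of $k_y$ with two Fermi points each. Eq. (11) gives

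$$S_n=\frac12\Big(1+\frac1n\Big)\frac{k_F|\partial A|}{6\pi}\ln\frac1{\omega_L}+O(|\partial A|).\tag{22}$$

### B. General shapes

Now let $A$ be a bounded region with smooth boundary, dilated by $L$. We show that

$$S_n=\frac12\Big(1+\frac1n\Big)\,z\,\frac{k_F|\partial A|}{6\pi}\ln L+o(L\ln L),\tag{23}$$

using a multiscale decomposition in the spirit of the proof of the Widom formula [6].

In position space, $1/(k^2-K^2)$ becomes $\frac i4H_0^{(1)}(K|\mathbf x|)$ with $\mathrm{Im}\,K>0$. For $|\mathbf x|\ge c\epsilon$, this function and its gradient are bounded by $C(1+|K|)^{1/2}|\mathbf x|^{-1/2}e^{-|\mathbf x|\mathrm{Im}K}$.

Suppose a set $Q$ lies inside a disk of radius $D\ge c\epsilon$, and $Q'$ lies outside the concentric disk of radius $3D$. Green's identity on the circle of radius $2D$ writes the block between them as two products of Hilbert-Schmidt operators. Up to factors of $1+|K|$, the squared norms are $O(|Q|e^{-2D\,\mathrm{Im}K})$ and $O(\min(|Q'|,D/\mathrm{Im}K))$. We multiply by $2m_*\|\phi\|^2=|\mathrm{Im}\,K^2|/\omega$ and integrate over frequency as in Eq. (12), obtaining

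$$\|\chi_QP\chi_{Q'}\|_1\le C\,|Q|^{1/2}\min\big(|Q'|^{1/2}/D,\,1\big).\tag{24}$$

In particular, all points farther than $CL$ from $A$ together contribute $O(L)$.

Partition the remaining pairs of points into products of dyadic squares whose side $D$ is comparable to their distance, so that Eq. (24) applies to each product. Only $O(L/D)$ products of a given size connect $A$ to its complement. Let shell $i$ consist of the points at distance between $2^i$ and $2^{i+1}$ from $\partial A$. It meets each square in an area $O(2^iD)$. The block of $X$ between shells $i$ and $j$ therefore obeys

$$\|X_{ij}\|_1\le C\sum_{D\ge c\,2^{\max(i,j)}}\frac LD\,2^{(i+j)/2}\le CL\,2^{-|i-j|/2}.\tag{25}$$

Group the shells into bands of $J$ consecutive shells. By Eq. (25), dropping the blocks between different bands costs $O(L\ln L/J)$. So does dropping all shells beyond $L^{1-1/J}$.

Consider one band, which extends from distance $d_0$ to $d_1=2^Jd_0$. Cut it along normals into cells of length between $d_1$ and $2d_1$, and drop the blocks between different cells. At a scale $D\le d_1$ this removes $O(L/d_1)$ products of squares, each of trace norm $O(D)$. At a scale $D>d_1$ it removes at most $O(Ld_1/D)$. The total cost is $O(L)$, uniformly in $J$.

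Each cell differs from a flat one by an area $O(d_1^3/L)$. By Eq. (24), flattening all the cells costs $C_JL(d_1/L)^{1/2}=o(L)$.

The same cutting applies, per unit length, to an infinite straight wall. There Eq. (8) is used at each Bloch momentum along the wall. By rotation invariance, the band thus has the same entropy per unit length as a band along a straight wall, up to $O(1)$.

The straight band is a far-far block of the kind computed in Sec. II. Its entropy per unit length is $(1+1/n)(k_F/12\pi)\ln(\omega_{d_0}/\omega_{d_1})+O(1)$. The sum over bands telescopes, with total error $O(L\ln L/J)$. Taking $L\to\infty$ and then $J\to\infty$ gives Eq. (23).

## IV. Semi-local geometries

We now turn to the holographic problem, with metric

$$ds^2=B(r)^2\big[w(r)^2(-dt^2+dr^2)+dx^2+dy^2\big].\tag{26}$$

The geometry is smooth for $r>0$ and asymptotically AdS at $r=0$, where $B\sim1/r$ and $w\to1$. In the throat $r\to\infty$ we have $w\sim w_0/r$, and $B$ decays as a power. The metric is then conformal to AdS$_2\times\mathbb R^2$ [21].

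A local rescaling of the spinor, which does not affect its entanglement, puts the Dirac Hamiltonian in the form

$$H=-i\alpha_r\partial_r+\beta M+w\,(\alpha_xk_x+\alpha_yk_y)-U.\tag{27}$$

Here $M=mBw$ and $U=qA_t$. The mass $m\ge0$ may depend on a dilaton, and we use the standard boundary condition at $r=0$. For momentum along $x$, $H$ splits into the two blocks $H_2(\pm k)$, with

$$H_2(k)=i\sigma_2\partial_r-M\sigma_1+kw\sigma_3-U.$$

We make three assumptions.

1. In terms of $\rho=\int w\,dr$, the warp factor obeys $-\partial_\rho\ln B\ge\pi/2L_c$ for some length $L_c$. In the throat, $(M,w,U)=(m_0,w_0,u_0)/r+O(r^{-1-b})$ and $w'=O(r^{-2})$.
2. The throat exponent $\nu_k=(m_0^2+w_0^2k^2-u_0^2)^{1/2}$ is real and bounded away from zero at all allowed momenta.
3. The zero modes of $H_2(k)$, which decay as $r^{-\nu_k}$, occur at nonzero momenta of distinct magnitudes $k_F$ and carry nonzero current. This is the generic situation. We write $\nu=\nu_{k_F}$.

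The second assumption holds on the plane when $m_0>|u_0|$, which is the case for a suitable mass growing as $1/B$. A fermion of constant mass in the Gubser-Rocha background [22] has $m_0=u_0=0$, so the assumption holds if $y$ is an antiperiodic circle. On a circle, $k_FL_y/\pi$ stands for the number of allowed $k_y$ with $|k_y|<k_F$, and we suppose that none has $|k_y|=k_F$.

Small values of $\nu$ do occur. If $u_0=0$ and $A_t>0$, the phase of the zero energy solution winds monotonically and without bound as $q$ grows, so any $k$ is a Fermi momentum for suitable $q$. Exactly solvable examples are known in five dimensions [23].

Under these assumptions we will show that

$$S_{{\rm bulk},n}=s_n|\partial A|+\frac12\Big(1+\frac1n\Big)\sum_{k_F}\frac{k_F|\partial A|}{6\pi}\ln\frac1{\omega_L}+O(|\partial A|)\tag{28}$$

whenever $L\ge C\ln r_{\rm IR}$ and $\omega_Lr_{\rm IR}\ge1$ for each Fermi surface. The coefficient $s_n$ depends on the cutoffs but not on $L$. The error is uniform in $L$ and $r_{\rm IR}$, and the allowed range of $L$ grows without bound as $r_{\rm IR}\to\infty$.

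### A. Minimal surface structure

In these geometries the minimal surface of a wide strip is known to consist of two straight walls [24]. A short flow argument, of the kind used in Ref. [25], shows that the walls are the absolute minimum for $L\ge L_c$.

The spatial metric is $B^2(d\rho^2+dx^2+dy^2)$. With $x$ measured from the center of the strip, define a vector field by its orthonormal components

$$n_x=\sin\frac{\pi x}{L},\qquad n_\rho=\frac{\pi}{LB^2}\cos\frac{\pi x}{L}\int_\rho^\infty B^2d\rho' ,\tag{29}$$

and set $n=\pm\hat x$ outside. It is divergence free, because $\partial_x(B^2n_x)+\partial_\rho(B^2n_\rho)=0$. The first assumption bounds the integral by $B^2L_c/\pi$, so $|n|\le1$. On the walls $n$ is the unit normal.

The area of any homologous surface is at least the flux of $n$, which equals the area of the walls. The same construction, with the opposite sign in the gaps, works for several strips if all widths and gaps exceed $L_c$.

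The classical area and the local terms in Eq. (5) are therefore independent of $L$. The bulk region is exactly $0<x<L$, so Sec. II applies and Eq. (28) implies Eq. (3).

### B. The radial problem

We solve $H_2(k)\phi=\pm i\omega\phi$ by the matching procedure of Ref. [3], keeping track of the errors. To begin, let $k$ lie in a bounded part of a thin strip around the real axis.

If $M$, $w$, and $U$ take their exact throat forms, the solutions depend only on $\omega r$. Let $F(\omega r)$ be the one that decays at infinity. At small argument it behaves as $(\omega r)^{-\nu_k}$. Indeed, for real $k$ the alternative $(\omega r)^{\nu_k}$ would give a symmetric operator an imaginary eigenvalue, and the conclusion extends to nearby $k$ by continuity.

Since $F$ is the dominant solution for evolution toward smaller $r$, the throat propagator from $r'$ to $r<r'$ is bounded by $C|F(\omega r)|/|F(\omega r')|$. The corrections to the throat are integrable. The Volterra series starting from infinity therefore converges uniformly in $\omega$, and it gives an exact decaying solution

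$$\phi^{\rm IR}=\omega^{\nu_k}F(\omega r)\,[1+O(r^{-b})],\qquad r\ge1.\tag{30}$$

For $\omega r<1$ we have $\omega^{\nu_k}F=r^{-\nu_k}[\text{const}+O((\omega r)^b)]$. The same series then shows that $\phi^{\rm IR}$ differs from its zero frequency limit by a relative amount $O(\omega^b)$ for $1\le r\le\omega^{-1/2}$.

The solution $\phi^{\rm UV}$ obeying the boundary condition at $r=0$ is entire in $k$ and $\omega$. The radial Green's function is $\phi^{\rm UV}(r_<)\phi^{\rm IR}(r_>)/\mathcal W$, with Wronskian

$$\mathcal W(k,\omega)=\mathcal W(k,0)+O(\omega^b).$$

The real zeros of $\mathcal W(k,0)$ are the Fermi momenta. They are simple because $\partial_k\mathcal W$ is proportional to the current of the zero mode. We take the strip thin enough to exclude all other zeros. By Rouché's theorem, for $\omega<\omega_0$ each Fermi momentum gives exactly one pole $K$, at a distance $O(\omega^b)$ from it.

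No poles enter from large momentum. The operator $i\sigma_2\partial_r-M\sigma_1$ anticommutes with $\sigma_3$, while $|w'|\le Cw^2$ and $|U|\le Cw$. Expanding the square gives, for real $k$,

$$\|(H_2(k)-i\omega)\phi\|\ge\|H_2(k)\phi\|\ge(|k|-C)\,\|w\phi\| .\tag{31}$$

A Neumann series then shows that the resolvent is analytic for $|\mathrm{Im}\,k|<|\mathrm{Re}\,k|-C$.

Let $\phi_\omega$ be the mode at the pole and $\phi_0$ the zero mode. We use the comparison above for $r<\omega^{-1/2}$, and the bound $Cr^{-\nu}$ on both modes beyond. With Eq. (30) this gives

$$\|w^{1/2}(\phi_\omega-\phi_0)\|=O(\omega^b),\qquad \|\phi_\omega\|^2\asymp\int_1^{1/\omega}\frac{dr}{r^{2\nu}} .\tag{32}$$

These two estimates contain the essential physics. The current of the zero mode is weighted by $w$ and always converges. Its charge diverges when $\nu\le1/2$, which is precisely when the quasiparticle is lost.

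### C. Including the Fermi poles

At fixed $k_y$ write $H=H_\perp+k_xV$, where $V=w\alpha_x$ is the current. By rotation invariance the poles lie at $\kappa^2=K^2-k_y^2$. The modes are those of Sec. IV B, rotated by the bounded spinor matrix with $\cos\theta=\kappa/K$.

Let $\phi$ and $\phi'$ be modes with complex momenta $\kappa,\kappa'$ and frequencies $\Omega,\Omega'$. Hermiticity of $H_\perp$ gives

$$(\Omega'-\bar\Omega)\langle\phi,\phi'\rangle=(\kappa'-\bar\kappa)\langle\phi,V\phi'\rangle .\tag{33}$$

This is the bulk version of Eq. (20). Setting $\phi'=\phi$ and $k_y=0$ and using Eq. (32), we find $|\mathrm{Im}\,K|\asymp\omega\|\phi_\omega\|^2$. This reproduces Eq. (19), and property (a) follows as before.

For (b), normalize the zero mode by $\langle\phi_0,V\phi_0\rangle=\sigma=\pm1$. By Eq. (33), its pole lies in the upper half plane for $\Omega=i\sigma\omega$. Normalize $\phi_\omega$ so that $\langle\phi_0,V(\phi_\omega-\phi_0)\rangle=0$. Then

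$$\langle u_\omega,u_{\omega'}\rangle=\frac{\sigma\langle\phi_\omega,V\phi_{\omega'}\rangle}{\omega+\omega'},\tag{34}$$

which is Eq. (10) with $\delta_\omega=w^{1/2}(\phi_\omega-\phi_0)$ and $\eta=\sigma\alpha_x$. The required bound on $\delta_\omega$ is Eq. (32).

The mode $\tilde\phi_\omega$ at $\bar\kappa$ and $\bar\Omega$ is treated in the same way. The residue of $(H-\Omega)^{-1}$ at $k_x=\kappa$ is $\phi_\omega\tilde\phi_\omega^\dagger/\langle\tilde\phi_\omega,V\phi_\omega\rangle$. Hence $\zeta=-i\sigma+O(\omega^b)$.

It remains to check (c). The tail bound follows from the exponential decay of $F$. To obtain Eq. (9) for $\omega<\omega_0$, we shift the $k_x$ contour upward by a small amount of order one, choosing a line that stays away from the poles. On this line the radial Green's function is bounded at moderate momenta, and Eq. (31) applies at large momenta. Restricted to $r<2r_{\rm IR}$, the resolvent thus has norm $O(r_{\rm IR})$ uniformly in $\omega$.

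For $\omega>\omega_0$ we can shift the contour by $c\omega$, since $\|(H-i\omega)^{-1}\|\le1/\omega$ and $V$ is bounded. For large $k_y$, Eq. (31) allows a shift by $c|k_y|$. Altogether, between half lines a distance $D$ apart, the remainder at frequency $\omega$ has operator norm at most

$$C\,r_{\rm IR}\,e^{-c(1+\omega+|k_y|)D}.$$

At separated points this remainder solves the Dirac equation, which is elliptic in $(x,r)$. Its derivatives therefore obey the same bound, up to powers of $\omega$, $k_y$, and $r_{\rm IR}$. Control of three derivatives bounds the trace norm on each unit cell of the $(x,r)$ plane. Summing over cells and integrating over $\omega$ and $k_y$ gives a trace norm at most $Cr_{\rm IR}^{\,p}e^{-cD}$ for some fixed $p$. Property (c) thus holds with $\ell=C\ln r_{\rm IR}$.

The sum over $k_y$ goes through as in Sec. III A, with $\Delta$ measured from the nearest $k_F$. The only additional input there was Eq. (21). It holds here too, because the residue carries a factor $K/\kappa$ and the unrotated modes have $\|\phi_\omega\|^2\asymp|\mathrm{Im}\,K|/\omega$. Absorbing $S_n^{\rm near}$ and the $\ln\omega_\ell$ terms into $s_n$, we obtain Eq. (28).

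The boundary Green's function has its poles at the zeros of the same Wronskian, so $\nu$ is the exponent which appears in Eq. (1). The loop correction (28) and the semi-holographic result (22) therefore agree for every $\nu$, including the $\ln\ln L$ term.

## V. Mutual information and Renyi entropy

The cutoff dependent term in Eq. (28) can be removed by considering the mutual information. Take two strips $A_1$ and $A_2$ of width $L$, separated by a gap $D$ with $\max(4\ell,L_c)\le D\le L$. By Sec. IV A all the minimal surfaces are straight walls. The classical and local terms cancel, so the leading mutual information is a loop effect.

We apply the rule of Sec. II B to $A_1\cup A_2$. The two outer walls keep far-far blocks extending to distance $L/2$, while the two inner walls keep blocks extending only to $D/2$. Every other block either is near-near or has bounded trace norm. The near-near blocks cancel against those of $S(A_1)+S(A_2)$, and Eq. (16) gives the fermion contribution

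$$I(A_1,A_2)=\sum_{k_F}\frac{k_FL_y}{3\pi}\ln\frac{\omega_D}{\omega_L}+O(L_y).\tag{35}$$

For $\nu\ne1/2$ the logarithm is $z\ln(L/D)+O(1)$. The enhancement is thus visible in a quantity from which the cutoff dependent terms have dropped out.

The Renyi entropies carry the factor $\frac12(1+1/n)$ of the Fermi gas for every $\nu$. The loss of quasiparticles increases the number of entangled modes by the factor $z$ and leaves the shape of their spectrum unchanged at leading order. Each value of $k_y$ inside the Fermi surface therefore has an effective central charge $z$. For $n\ne1$, Eq. (28) is a statement about the bulk Renyi entropy in the fixed background, since the boundary Renyi entropy also involves backreaction.

## VI. Discussion

We have computed the loop correction to the entanglement entropy of a holographic non-Fermi liquid. Each Fermi surface contributes

$$\Delta S\simeq\max\Big(1,\frac1{2\nu}\Big)\,\frac{k_F|\partial A|}{6\pi}\ln L,$$

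and the semi-holographic model gives the same result. A similar proportionality to $z$ has been reported for Lifshitz scalar fields [26]. Here it multiplies the Widom formula, with $z$ set by the self-energy.

One consequence is that the logarithm no longer measures the size of the Fermi surface alone. In the Gubser-Rocha background $\nu=w_0k_F$, so every Fermi surface with $\nu<1/2$ has $zk_F=1/2w_0$. On a circle with $k_FL_y\gg1$, all such surfaces contribute equally, however different their areas.

The calculation also bears on the relation between radius and scale raised in Ref. [15]. By Eq. (32), the charge of a mode of frequency $\omega$ sits at a fixed radius when $\nu>1/2$, but at $r\sim1/\omega$ when $\nu<1/2$. In the second case the entanglement of a strip is carried by the throat down to the depth $L^z$.

Several problems remain open. The holographic result rests on Eq. (5) and on the assumptions of Sec. IV, and we have established it only for strips. We have not treated momenta at which $\nu_k$ vanishes or becomes imaginary. Nor have we treated the extremal Reissner-Nordström geometry, where the minimal surface closes off inside the throat. Finally, our fermions are Gaussian. It would be interesting to know whether the factor $z$ survives for a Fermi surface coupled to a fluctuating gauge field or order parameter.
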